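\documentclass[envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb}

\title{An Efficient Approximation Scheme for\\
Node-Weighted $k$-MST on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\maketitle

\begin{abstract}
The node-weighted $k$-MST problem asks for a cheapest connected subgraph with
at least $k$ vertices. On planar graphs the best ratio in the literature is
$4+\eps$, due to Byrka, Lewandowski and Spoerhase. We give a deterministic
$(1+\eps)$-approximation algorithm whose running time is $f(\eps)$ times a
polynomial of fixed degree. It meets the quota exactly, allows arbitrary vertex
profits, and extends to graphs of bounded genus. To our knowledge, such an
efficient scheme is new even for edge weights, where Le (2026) recently obtained
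a randomized scheme with running time $n^{O(1/\eps)}$.

The analysis cuts an optimum solution into ever smaller pieces, each with an
absolutely bounded number of terminals. A piece that resembles a shortest path
can be cut almost for free. Every other piece pays for its cuts from a potential
that telescopes over all scales.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph on $n$ vertices with non-negative node weights $c$ and
a root $v_0$. In the node-weighted $k$-MST problem (NW-$k$-MST) we look for a
connected set of at least $k$ vertices that contains $v_0$ and has minimum
weight. In the \emph{quota} problem, vertices also carry non-negative profits
$\pi$, and the set must collect a prescribed total profit. The unrooted versions
are solved by trying every root.

On general graphs a logarithmic factor is unavoidable~\cite{MR}. On planar
graphs, Byrka, Lewandowski and Spoerhase~\cite{BLS} achieved $4+\eps$. They
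showed that their framework cannot go below $4$ without new ideas and asked
whether $3$ is attainable. We show that $1+\eps$ is attainable, in a running
time whose exponent does not depend on $\eps$.

\subsection{Related work}

\subsubsection{Edge-weighted $k$-MST}
For general graphs, Garg's ratio $2$~\cite{Garg} was recently lowered to
$1.94281$ by Gholami et al.~\cite{GHJMY}. Arora~\cite{Arora} and
Mitchell~\cite{Mitchell} gave approximation schemes in the Euclidean plane. For
planar and minor-free graphs, Cohen-Addad~\cite{CA} found a quasi-polynomial
scheme. Le~\cite{Le} then obtained a randomized polynomial one by embedding such
graphs into treewidth $O(\log n/\eps)$. This takes time $n^{O(1/\eps)}$.

\subsubsection{Node-weighted $k$-MST}
An $O(\log n)$-approximation for general graphs follows from~\cite{MR,KSS}. The
planar algorithm of~\cite{BLS} applies Lagrangian relaxation to the
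prize-collecting $3$-approximation of Byrka, Lewandowski and
Moldenhauer~\cite{BLM} and loses a factor $4/3$ when it merges two trees.

\subsubsection{Node-weighted planar Steiner problems}
Steiner tree is the quota problem with unit profits on the terminals. Demaine et
al.~\cite{DHK} gave the first constant ratio for its planar node-weighted
version, and Berman and Yaroslavtsev~\cite{BY} reached $2.4$.

\subsection{Our result and techniques}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a planar graph with non-negative
rational weights $c$ and profits $\pi$, a root $v_0$, a budget $W\ge c(v_0)$ and
$\eps>0$, finds a connected set $U\ni v_0$ such that $c(U)\le(1+\eps)W$ and
\[
 \pi(U)\ge\pi(O)\quad\text{for every connected $O\ni v_0$ with $c(O)\le W$.}
\]
Its running time is $2^{2^{\mathrm{poly}(1/\eps)}}$ times a polynomial of fixed
degree in the input length.
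\end{theorem}

\begin{corollary}
NW-$k$-MST and the node-weighted quota problem have deterministic efficient
polynomial-time approximation schemes on planar graphs. This remains true if
edges have weights as well.
\end{corollary}
\begin{proof}
Try the budgets $c(x)(1+\eps)^j$ with $x\in V$ and $1\le(1+\eps)^j\le2n$. One of
them lies between $\mathrm{OPT}$ and $(1+\eps)\mathrm{OPT}$. Return the cheapest
output that meets the quota. A weighted edge is simulated by a subdividing
vertex of profit zero.\qed
\end{proof}

We do not use Lagrangian relaxation. The algorithm has three steps:
\begin{enumerate}
\item round the weights and replace every vertex by a star in a metric space,
\item list a family of subproblems that have short descriptions,
\item combine solutions of these subproblems by dynamic programming.
\end{enumerate}
The first step is the subject of Section~\ref{s:prep}, and the other two of
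Section~\ref{s:alg}. The work lies in showing that a near-optimal solution can
be assembled from listed subproblems. A description can mention only $O(1)$
arbitrary vertices, so we cannot let the solution cross a separator in $1/\eps$
arbitrary places.

We cut the optimum recursively, and each generation of cuts divides the diameter
by about $(\log n)^{1/5}$. A piece that is close to a shortest path is cut along
level sets of a distance function at negligible cost (Section~\ref{s:sweep}).
This is related to the treatment of paths of small excess by Blum et
al.~\cite{Blum}. Any other piece is cut at a cost proportional to its
\emph{skeleton}, a cheapest solution that passes near all of it
(Section~\ref{s:decomp}). The skeleton of such a piece gets longer by a constant
factor as the resolution increases, so these costs telescope. The principle that
a connected set is almost straight at most places and scales goes back to
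Jones~\cite{Jones}.

Section~\ref{s:decomp} is the main part of the proof. Besides the nets
of~\cite{BLS} and patching in the spirit of~\cite{Arora}, it uses hashing as in
color coding~\cite{AYZ,FKS} to keep pieces from collecting the same profit. It
cuts paths at their highest separator, as one does with weak coloring
numbers~\cite{KY}, so that both ends of a path have short names.

\section{Preparing the Instance}\label{s:prep}

It suffices to achieve the factor $1+O(\eps)$ for $\eps\le1/3$. Let
$q=\Theta(1/\eps)$ be a power of two such that $\eps q$ is a sufficiently large
constant. The constants hidden in the estimates below are absolute and do not
depend on this choice. Let $s$ be the least power of two with $s\ge q^{7q^7}$
and $s^5\ge\log_2n$, and put
\[
 \Lambda=s^5,\qquad M=s^{11},\qquad N=2^{\Lambda}.
\]
Then $n\le N\le\max\{n^{32},2^{2^{\mathrm{poly}(1/\eps)}}\}$. The algorithm will
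perform $N^{O(1)}$ operations.

Subtract $c(v_0)$ from $W$ and set $c(v_0)=0$. Delete all vertices heavier than
$W$ and keep the component of the root. If $W=0$ or only the root is left, we
return this component. Otherwise replace each weight $c(x)$ by
$2N(\lfloor nc(x)/(\eps W)\rfloor+1)$. A set of old weight at most $W$ has new
weight at most $W'=2N(n/\eps+n)$. A set of new weight $(1+O(\eps))W'$ has old
weight $(1+O(\eps))W$. From now on $c$ denotes the new weights.

\subsection{Edges and stars}

Let $X$ be the unweighted graph obtained by replacing each edge $xy$ of $G$ by a
path of length $(c(x)+c(y))/2$. It has $N^{O(1)}$ vertices, which we call
\emph{points}. We write $d$ for its metric and $B(p,r)$ for closed balls. The
\emph{star} with \emph{center} $x\in V$ is $S_x=B(x,c(x)/2)$. It has one leg on
each edge of $G$ at $x$.

An \emph{element} is a point (of weight $0$), an edge of $X$ (of weight $1$) or
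a star $S_x$ (of weight $c(x)$). Any two points of an element are joined inside
it by a path whose length is at most its weight. Two elements \emph{touch} if
they share a point. Connectivity of a set of elements refers to this relation.

\begin{lemma}\label{lem:convert}
From a connected set $Y$ of elements that contains a star, we can compute a
connected set of vertices of $G$ that has weight at most $c(Y)$ and contains the
centers of all stars of $Y$.
\end{lemma}
\begin{proof}
Delete all points, and delete edges as long as the stars stay connected. Each
remaining edge lies in some star $S_x\notin Y$ and on a path of edges between
two stars of $Y$. This path runs through two entire legs of $S_x$, so $Y$ has at
least $c(x)$ edges in $S_x$. Replace them by $S_x$. In the end only stars
remain, and touching stars have adjacent centers.\qed
\end{proof}

The next lemma is a variant of Lemma~1 of~\cite{BLS}.

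\begin{lemma}\label{lem:net}
Let $Y'\subseteq Y$ be sets of elements such that every component of $Y$ meets
$Y'$ and all elements of $Y\setminus Y'$ have weight at most $r$. There are at
most $c(Y\setminus Y')/r$ points of $Y$ such that every point of $Y$ is within
distance $4r$ of one of them or of $Y'$.
\end{lemma}
\begin{proof}
Take a maximal set of points of $Y$ at distance more than $4r$ from each other
and from $Y'$. From such a point $p$, follow touching elements towards $Y'$
until one of them leaves $B(p,r)$. These elements have total weight at least $r$
and lie in $B(p,2r)$. The balls $B(p,2r)$ are disjoint and avoid $Y'$.\qed
\end{proof}

Distinct $x,y\in V$ satisfy $d(x,y)\ge(c(x)+c(y))/2$. Summing this over
consecutive centers on a shortest path gives the following.

\begin{lemma}\label{lem:line}
Consider stars whose centers lie on one shortest path and which all meet a set
of diameter $\ell$. Apart from the first and the last one, they have total
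weight at most $\ell$.
\end{lemma}
\begin{proof}
Let $x,y$ be the first and last center and $w$ the weight of the other stars.
Then $w+(c(x)+c(y))/2\le d(x,y)\le\ell+(c(x)+c(y))/2$.\qed
\end{proof}

\subsection{Cells}

Fix a breadth-first search tree of $X$ rooted at $v_0$. A \emph{vertical path}
is a subpath of a root path of this tree. It is a shortest path.

We use the following theorem of Klein, Plotkin and Rao~\cite{KPR}. Cut the
breadth-first layers of a graph with no $K_h$ minor into bands of $\ell$
consecutive layers, with any offset, and repeat inside every component of every
band. After $O_h(1)$ rounds, all components have diameter $O_h(\ell)$ in the
original graph. Deriving a cover from it, as we do first, is
standard~\cite{Filtser}.

\begin{lemma}\label{lem:cells}
There is a constant $\beta\ge2$, a power of two, with the following property.
For every power of two $\rho\le N^{O(1)}$, called a \emph{level}, we can compute
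connected sets of points, called \emph{halos}, each having one of $O(1)$ colors,
and $M$ partitions of the points into \emph{cells}, such that:
\begin{enumerate}
\item[(a)] Halos have diameter at most $\beta\rho$, and halos of equal color are
disjoint. In each partition, every cell $C$ has its own halo $H_C$, which
contains all points within distance $4\rho$ of $C$.
\item[(b)] A vertical path of length $\ell$ meets $O(1+\ell/\rho)$ halos.
\item[(c)] A ball of radius $r\le\rho$ meets more than one cell in only an
$O(r/\rho+1/M)$ fraction of the partitions.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply the theorem to $X$ with $\ell=100\rho$, using offset $0$ or $50\rho$ in
each round. This gives $O(1)$ decompositions, which serve as the colors. Let
$P_i$ be the set of points $p$ for which $B(p,20\rho)$ lies in one component of
decomposition $i$. In every round one of the two offsets keeps this ball whole,
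so the sets $P_i$ cover all points.

Delete the edges of the search tree that enter a depth divisible by $\rho$, and
call the resulting subtrees \emph{blocks}. The halos of color $i$ are the
components of the subgraph induced by the blocks within distance $5\rho$ of
$P_i$. Their points are within $7\rho$ of $P_i$, so each halo lies in one
component of decomposition $i$. This bounds its diameter. A vertical path meets
at most $2+\ell/\rho$ blocks, which gives (b).

For $t\in\{\rho/M,2\rho/M,\dots,\rho\}$, give each point $p$ the least color $i$
with $d(p,P_i)\le t$. A cell is the set of points of color $i$ in a halo of
color $i$. This gives (a). If a ball of radius $r\le\rho$ meets two cells, then
by (a) it contains two colors. So for some $i$ the number $t$ lies between the
extreme values of $d(\cdot,P_i)$ on the ball, which differ by at most $2r$. This
gives (c).\qed
\end{proof}

By (a), a set of diameter at most $4\rho$ meets at most one cell of each color.
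We fix a \emph{center} point in every halo and write $z_C$ for the center of
$H_C$.

\begin{lemma}\label{lem:orient}
For a fixed level, join every star to the halos that it meets. The resulting
bipartite graph has an orientation with all outdegrees $O(1)$.
\end{lemma}
\begin{proof}
We show that every subgraph has linearly many edges. Repeatedly removing a
vertex of minimum degree then gives the orientation. It suffices to consider one
color. A halo with no vertex of $G$ meets at most two stars, and the center of a
star lies in at most one halo. In any other adjacent pair $(S_x,H)$, the set
$H\cap V$ is connected in $G$, avoids $x$ and contains a neighbor of $x$. Select
each halo with probability $1/2$. With probability at least $1/4$, the halo $H$
is selected and $x$ lies in no selected halo. The pairs with this property form
a minor of $G$, so they are linear in number.\qed
\end{proof}

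We fix such an orientation for every level.

\subsection{A hierarchy of faces}

Embed $G$ and triangulate it by putting into each face a new vertex joined to
all corners. From now on \emph{faces} are these triangles. The faces \emph{of} a
set of points are those whose closure meets it. For a set $\Delta$ of faces, let
$\partial\Delta$ be the set of points that have a face in $\Delta$ and a face
outside $\Delta$. Assign to each $x\in V$ one of its faces, and let $V(\Delta)$
be the set of vertices assigned to faces in $\Delta$. The next lemma is the
usual recursion on fundamental cycles~\cite{LT}.

\begin{lemma}\label{lem:hier}
We can compute a binary tree of depth $O(\log n)$, the \emph{hierarchy}, whose
nodes are sets of faces. The root is the set of all faces, every inner node is
partitioned by its two children, and the leaves are single faces. For each node
$\Delta$, the set $\partial\Delta$ is covered by $O(1)$ vertical paths.
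\end{lemma}
\begin{proof}
The edges of $G$ that lie entirely in the search tree form a spanning tree of
$G$. Attach the new vertices as leaves. The remaining edges form a spanning tree
of the dual graph, of maximum degree three. The nodes will be subtrees of it
with at most four outgoing edges. A subtree with at most three is split at an
edge into two parts of at most $3/4$ of its size. A subtree with four is split
at an edge that has two of them on each side.

Every point of $\partial\Delta$ lies on an edge with exactly one side in
$\Delta$. These edges form a subgraph with even degrees, which is the sum of the
fundamental cycles of its at most four non-tree edges. The points on a
fundamental cycle are covered by two vertical paths.\qed
\end{proof}

The \emph{home} of a connected set of points is the lowest node containing all
its faces. Every point has at least two faces, so homes are inner nodes. We use
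three simple facts. Intersecting sets have comparable homes. A connected set
with faces inside and outside a set $\Delta$ of faces meets $\partial\Delta$.
The faces of a star are those of its center, so a star meets $\partial\Delta$
only if its center lies on $\partial\Delta$.

\section{The $(1+\eps)$-Approximation Algorithm}\label{s:alg}

\subsection{The dynamic program}

A \emph{state} $(R,Z,\cP)$ consists of a \emph{region} $R\subseteq V$, a set $Z$
of points and stars, called \emph{terminals}, and a partition $\cP$ of $Z$. A
\emph{solution} is a set $Y$ of elements such that every component of $Y\cup Z$
contains a terminal and every class of $\cP$ lies in one component. Its cost is
$c(Y\setminus Z)$. Its profit is the sum of $\pi(x)$ over all $x\in R$ with
$S_x\in Y\cup Z$. Thus a solution may go anywhere, but collects profit only in
its region.

The algorithm uses the states that have a \emph{code} of $O(\Lambda)$ bits. The
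formats of codes are given where they are needed, and each can be decoded from
the input in time $N^{O(1)}$. Decoding all bit strings of this length yields
$N^{O(1)}$ states.

For each of these states and each integer $w\le2W'$, the algorithm stores the
most profitable solution of cost at most $w$ found so far. It first tries the
empty set and a shortest path between every two points. Then it performs
$N^{O(1)}$ rounds. In a round it takes all pairs of stored solutions $Y_1,Y_2$
of states $(R_1,Z_1,\cP_1)$ and $(R_2,Z_2,\cP_2)$ with disjoint regions. It
tries $Y_1\cup Y_2\cup Z_1\cup Z_2$ as a solution of every state $(R,Z,\cP)$
with $R\supseteq R_1\cup R_2$. In such a \emph{combination} the profit is at
least the sum of the two profits. The cost is at most the sum of the two costs
plus the weight of the forgotten terminals $(Z_1\cup Z_2)\setminus Z$.

Finally, the algorithm takes the solution stored for the region $V$, the single
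terminal point $v_0$ and the cost $\lfloor(1+3\eps)W'\rfloor$. It adds the star
$S_{v_0}$, of weight $2N\le\eps W'$, and applies Lemma~\ref{lem:convert}.

\subsection{Pieces and splits}

The remaining constructions belong to the analysis and may depend on the
optimum.

\begin{definition}
A \emph{piece} $\Pi=(R,Z,F)$ is a state together with a solution $F$ that
consists of edges and stars and is disjoint from $Z$. The state is either
\emph{linked}, meaning that $Z=\{u,v\}$ consists of two points in one class, or
\emph{unlinked}, meaning that all classes are singletons and $|Z|\le K_0$.
\end{definition}

Here $K_0$ is an absolute constant fixed in Section~\ref{ss:walls}. The profit
of a piece is the profit of the centers in $R$ of stars of $F$. Its \emph{size}
is the least $L$ such that all elements of $F$ have weight at most $L$ and the
points of $F$, together with the terminal points, have diameter at most $L$.

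An \emph{$r$-skeleton} of $\Pi$ is a solution $Y$ of its state such that all
stars of $Y$ belong to $F$, all stars of $F$ heavier than $r$ belong to $Y$, and
every point of $F$ is within distance $r$ of $Y\cup Z$. Let $\tau_r(\Pi)$ be the
least weight of an $r$-skeleton, and let $\kappa_r(\Pi)$ be the total weight of
the stars of $F$ heavier than $r$. Both are non-increasing in $r$ and at most
$c(F)$. Put $\mu_r=\tau_r+\kappa_r$.

\begin{definition}
A \emph{split} of $\Pi$ consists of pieces $\Pi'=(R',Z',F')$, its
\emph{subpieces}, and \emph{bought} elements of total weight $\omega$, such
that:
\begin{enumerate}
\item[(S1)] Every element of $F$ is bought or lies in some $F'$. Every star that
is bought or lies in some $F'$ belongs to $F$. Every star in some $Z'$ is bought
or belongs to $Z$.
\item[(S2)] Any solutions of the subpieces, together with their terminals and
the bought elements, form a solution of $\Pi$.
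\item[(S3)] The regions $R'$ are disjoint subsets of $R$ and contain no center
of a bought star. A star of $F$ with center in $R$ is bought or lies in a
subpiece whose region contains that center.
\end{enumerate}
The \emph{overhead} is $\omega+\sum c(F')-c(F)$. The split is \emph{realizable}
if $N^{O(1)}$ combinations of coded states turn any solutions of the subpieces
into a solution of $\Pi$, add at most $\omega$ to their total cost, and collect
their profits and those of the bought stars with center in $R$.
\end{definition}

By (S1) and (S2), $r$-skeletons of the subpieces and the bought elements form an
$r$-skeleton of $\Pi$. Hence, for every $r$,
\begin{equation}\label{eq:super}
 \mu_r(\Pi)\le2\omega+\sum\nolimits_{\Pi'}\mu_r(\Pi').
\end{equation}

Let $L_0=N^{O(1)}$ be a power of two exceeding all distances and weights, and
let $L_i=L_0/s^i$. A \emph{constraint} of level $\rho$ is a union of cells of
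one partition of level $\rho$ that is specified by $O(\Lambda)$ bits. A region
of \emph{generation} $i$ is empty or has the form
\begin{equation}\label{eq:region}
 \{x\in V:c(x)\le\theta\}\cap V(\Delta_0\setminus\Delta_0')\cap B(o,2L_i)
 \cap Q_1\cap Q_2\cap\cdots.
\end{equation}
Here $\Delta_0$ is a node of the hierarchy and $\Delta_0'$ is a node or empty.
The list $Q_1,Q_2,\dots$ contains, for each $j<i$, at most four constraints of
level at least $L_j/s^{15}$. We need only $O(\Lambda/\log s)$ generations,
because a piece of size less than $N$ has no stars.

\begin{lemma}
The regions of these generations have codes of $O(\Lambda)$ bits.
\end{lemma}
\begin{proof}
We write down $i,\theta,\Delta_0,\Delta_0',o$ and the $O(1)$ constraints with
$j>i-15$. An older constraint has level at least $L_i$, so $B(o,2L_i)$ meets at
most one of its cells of each color. On this ball the constraint is determined
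by its level, the number of its partition and a set of colors. These take
$O(\log s)$ bits.\qed
\end{proof}

A piece is of generation $i$ if its size is at most $L_i$, its terminal stars
are heavier than $L_i/s^2$, and its region is of generation $i$, where $o$ is a
point of $F$ whenever $F$ contains a star.

The analysis rests on two lemmas, proved in Sections~\ref{s:sweep}
and~\ref{s:decomp}. In both we start from a piece of generation $i$ that
contains a star. We write $L=L_i\ge N$ and $T(\cdot)=\mu_{L/s^{15}}(\cdot)$.

\begin{lemma}\label{lem:sweep}
A linked piece has a realizable split into linked pieces $\Pi_j$, called
\emph{slabs}, with nothing bought and overhead $O(c(F)/M)$. The slabs lie in
$B(o,2L)$, and their regions arise from $R$ by adding at most two constraints of
level at least $L/s^{15}$. There are numbers $b_j\le T(\Pi_j)$ with sum $d(u,v)$
such that every slab of size more than $L/s$ satisfies
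\[
 T(\Pi_j)\ge(1+\eta)b_j\quad\text{and}\quad T(\Pi_j)\ge L/(2s),
\]
where $\eta>0$ is an absolute constant.
\end{lemma}

\begin{lemma}\label{lem:decomp}
Let $\Pi$ be an unlinked piece or a slab of size more than $L/s$. It has a
realizable split with overhead $O(T(\Pi)/q+\Lambda c(F)/M)$. The subpieces have
size at most $L/s$, and their terminal stars are heavier than $L/s^3$. Their
regions are empty or arise from $R$ by lowering $\theta$, replacing
$\Delta_0\setminus\Delta_0'$ by another set of this form, and adding at most two
constraints of level at least $L/s^{15}$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

For a piece of generation $i$, with $L=L_i$, define
\[
 \Phi(\Pi)=(1+2\eps)c(F)-\frac{\eps}{15}\sum_{t=0}^{14}\mu_{L/s^t}(\Pi).
\]
Then $c(F)\le\Phi(\Pi)\le(1+2\eps)c(F)$. If $F$ has no star, the piece has no
profit, and the empty set or a shortest path solves its state at cost at most
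$\Phi(\Pi)$.

Otherwise, if $\Pi$ is linked, apply Lemma~\ref{lem:sweep} and then apply
Lemma~\ref{lem:decomp} to every slab of size more than $L/s$. If $\Pi$ is
unlinked, apply Lemma~\ref{lem:decomp} directly and regard $\Pi$ as a single
slab with $b_j=0$. Let $\Pi'$ range over the resulting pieces, let $\omega$ be
the total weight bought, and let $\delta$ be the total overhead.

If $\Pi'$ has no star, replace its region by $\emptyset$. Otherwise let $o'$ be
the center of one of its stars, which is a star of $F$, and intersect the region
with $B(o',2L/s)$. No profit is lost. The new ball lies in $B(o,2L)$ and so
replaces it in~\eqref{eq:region}. Hence all $\Pi'$ are of generation $i+1$.

We have $\mu_L(\Pi)\le\sum_jb_j$, because a shortest $u$--$v$ path, or the empty
set in the unlinked case, is an $L$-skeleton. Apply~\eqref{eq:super} to $\Pi$
for $t\le14$ and to the slabs for $t=15$. This gives
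\begin{align*}
 \omega+\sum\Phi(\Pi')
 &=(1+2\eps)(c(F)+\delta)-\frac{\eps}{15}\sum_{t=1}^{15}
   \Bigl(2\omega+\sum\mu_{L/s^t}(\Pi')\Bigr)\\
 &\le\Phi(\Pi)+(1+2\eps)\delta-\frac{\eps}{15}\sum_j\bigl(T(\Pi_j)-b_j\bigr).
\end{align*}
All terms of the last sum are non-negative. If Lemma~\ref{lem:decomp} was
applied to $\Pi_j$, its term is $\Omega(T(\Pi_j))$. Since $\eps q$ is large,
this cancels the contribution $O(T(\Pi_j)/q)$ to $\delta$. The rest of $\delta$
is $O(\Lambda c(F)/M)$. Therefore
\[
 \omega+\sum\Phi(\Pi')\le\bigl(1+O(\Lambda/M)\bigr)\Phi(\Pi).
\]

Let $O\ni v_0$ be connected with weight at most $W'$. The region $V$, the
terminal point $v_0$ and the stars of $O$ form a piece of generation $0$. There
are $O(\Lambda)$ generations, and all splits are realizable and preserve profit
by (S3). By induction the algorithm finds a solution of profit at least $\pi(O)$
and cost at most
\[
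 \bigl(1+O(\Lambda/M)\bigr)^{O(\Lambda)}(1+2\eps)W'\le(1+3\eps)W',
\]
since $\Lambda^2/M=1/s$.\qed

\section{Sweeping a Linked Piece}\label{s:sweep}

We now prove Lemma~\ref{lem:sweep}. Call $\psi(p)=d(u,p)$ the \emph{height} of a
point. Put
\[
 \lambda=L/(64sM),\qquad a=\lambda/(16\beta)\ge L/s^{13}.
\]
A \emph{window} is an interval $[j\lambda,(j+1)\lambda]\subseteq[0,d(u,v)]$. An
element \emph{meets} a window if one of its points has its height there. A
window is \emph{thin} if
\begin{enumerate}
\item[(i)] all elements of $F$ that meet it have weight at most $a$, and
\item[(ii)] the points of $F$ with height in its middle half have diameter at
most $10\lambda$.
\end{enumerate}
Divide the windows into groups of $M$ consecutive ones, ignoring an incomplete
last group. In each group with at least $M/2$ thin windows, choose the thin
window $I$ for which the total weight $w(I)$ of the elements meeting it is
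least. An element meets at most two thin windows, so the chosen windows satisfy
$\sum w(I)\le4c(F)/M$.

\subsubsection{The slabs}
Let $I_j$ be the $j$th chosen window, and let $m_j$ be a point of $F$ whose
height is the midpoint of $I_j$. An element of weight $w$ attains at most $2w$
heights. So there are integers $\alpha_j$ in the third eighth of $I_j$ and
$\alpha_j'$ in the sixth eighth that are each attained by $O(w(I_j)/\lambda)$
elements of $F$.

Slab $j$ has the terminals $m_j,m_{j+1}$ and contains all elements of $F$ that
attain a height in $[\alpha_j,\alpha_{j+1}']$. We join each element attaining
$\alpha_j$ to $m_j$, and each element attaining $\alpha_{j+1}'$ to $m_{j+1}$, by
a path of length at most $10\lambda$. The first slab starts at $m_0=u$ and has
no lower limit. The last one ends at $v$ and has no upper limit. Since $F$ is
connected and contains a $u$--$v$ walk, every slab is connected. Only elements
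meeting a chosen window are duplicated, so the overhead is
$O(\sum w(I_j))=O(c(F)/M)$.

Fix one partition of level $a$, and let $Q_j$ be the union of its cells $C$ with
$\psi(z_C)<\psi(m_j)$. These sets increase with $j$ and are specified by $a$,
$u$ and $m_j$. As $\beta a<\lambda/8$, the set $Q_j$ contains all points of
height at most $\alpha_j$ and none of height at least $\alpha_j'$. Slab $j$ gets
the region $R\cap Q_{j+1}\setminus Q_j$, where the missing constraint is omitted
for the first and the last slab. This proves (S3). To realize the split, add the
slabs in order, passing through the linked states with region $R\cap Q_j$ and
terminals $u,m_j$.

\subsubsection{Large slabs}
Put $b_j=\psi(m_{j+1})-\psi(m_j)$. Let $Y$ be an optimal $L/s^{15}$-skeleton of
slab $j$. It joins the two terminals, so $c(Y)\ge b_j$. Suppose the slab has
size more than $L/s$. Then it contains a star heavier than $L/s$, or $Y$ has
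diameter at least $L/s-2a$. In both cases $T(\Pi_j)\ge L/(2s)$, and we are done
if $b_j\le L/(4s)$.

Otherwise $b_j>16M\lambda$. In the groups strictly between the two cuts, more
than half of the windows are not thin. These windows have total length at least
$b_j/4$, and all elements meeting them belong to the slab. A star of weight
$w>a$ meets windows of total length at most $w+2\lambda=O(w)$. So if half of
these windows violate (i), then $\kappa_{L/s^{15}}(\Pi_j)=\Omega(b_j)$ and we
are done. It remains to show that each window satisfying (i) and violating (ii)
contributes $\lambda/8$ to $c(Y)-b_j$.

Take a walk from $m_j$ to $m_{j+1}$ through distinct elements of $Y$, spending
in each at most its weight. Cut $[\psi(m_j),\psi(m_{j+1})]$ at the multiples of
$\lambda$. For each resulting interval take the \emph{crossing}, the subwalk
from the last visit of the lower end before the first visit of the upper end, up
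to that visit. Crossings do not overlap, and their total length is at least
$b_j$.

Let $I$ satisfy (i) and violate (ii). If its crossing has length at least
$2\lambda$, we gain $\lambda$. Otherwise some point $p$ of $F$ with height in
the middle half of $I$ is at distance more than $4\lambda$ from the crossing.
Take a point $p'$ of $Y$ within distance $a$ of $p$, and follow elements of $Y$
towards a terminal until one leaves $B(p',\lambda/8)$. Their total weight is at
least $\lambda/8$. Each has weight at most $a$ by (i), since the stars of $Y$
are stars of $F$. So they stay at distance less than $\lambda/4$ from $p$, and
their heights are interior to $I$. Hence they avoid all crossings and are
counted for no other window. This proves Lemma~\ref{lem:sweep}.\qed

\section{Decomposing a Piece on Planar Graphs}\label{s:decomp}

We now prove Lemma~\ref{lem:decomp}. Write $T=T(\Pi)$. The numbers
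$q^{-7j}L/s^2$ with $0\le j\le q^7$ are all at least $L/s^3$. Among them are two
consecutive ones, $r$ and $r_1=q^7r$, with $\mu_r-\mu_{r_1}\le T/q^7$. Put
\[
 \rho=qr,\qquad\sigma=q^4r,\qquad\nu=T/r_1 .
\]
Then $\tau_r-\tau_{r_1}\le\nu r$ and $\kappa_r-\kappa_{r_1}\le\nu r$. In
particular $F$ has at most $2\nu$ stars heavier than $r$. These stars and the
terminals are the \emph{hubs}, and the other elements of $F$ are \emph{light}. A
star is \emph{heavy} if its weight exceeds $\rho$. All terminal stars are heavy.
Since $q^5\nu\rho=T/q$, we can afford $O(q^5\nu)$ paths of length $O(\rho)$.

\subsection{Anchors}

We first choose \emph{anchors}, consisting of the hubs and some points, such
that every point of $F$ is within distance $O(r)$ of an anchor.

Suppose that $\nu<1/2$. Then $\Pi$ is unlinked, because a large slab has
$T\ge L/(2s)$. From $\mu_r\le T<r_1/2$ we see that the empty set is an
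$r_1$-skeleton. So $\mu_{r_1}=0$ and $\mu_r<r/2$. Hence all of $F$ is light and
lies within $2r$ of $Z$. In this case the anchors are just the terminals.

If $\nu\ge1/2$, we show that $F$ mostly follows a few well separated walks. The
\emph{positions} of a walk are its places number $0,r,2r,\dots$. Different
positions count as different anchors even if they are the same point.

\begin{lemma}\label{lem:walks}
If $\nu\ge1/2$, we can choose as anchors $O(\nu)$ \emph{special} anchors, among
them all hubs, and the positions of $O(\nu)$ walks of total length at most $T$.
Both ends of each walk are within distance $r$ of special anchors. For every
integer $\xi\ge r$, all but $O(\nu\xi/r)$ positions $p$ are
\emph{$\xi$-isolated}: every anchor within distance $\xi$ of $p$ is a position
of the same walk, at most $5\xi$ steps from $p$.
\end{lemma}
\begin{proof}
Let $Y$ be an optimal $r$-skeleton together with $Z$. It contains all hubs.
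Lemma~\ref{lem:net} with radius $r_1/8$ gives at most $8\nu$ points such that
all of $Y$ is within $r_1/2$ of these points or of hubs. Call the hubs, and one
element of $Y$ through each of these points, \emph{key} elements. A solution
that contains the key elements outside $Z$ and uses only stars of $F$ is an
$r_1$-skeleton. Hence
\begin{equation}\label{eq:key}
 \text{every such solution costs at least }\tau_r-\nu r.
\end{equation}

Take a spanning forest of the touching relation on $Y$. It is a tree if $\Pi$ is
linked, and has one terminal in each tree otherwise. Repeatedly delete leaves
that are not key, and let $Y'$ be what remains. Declare the elements of degree
at least three to be key as well. There are now $O(\nu)$ key elements, joined by
$O(\nu)$ chains of other elements. Replace each chain by a walk through its
elements, no longer than its weight. By~\eqref{eq:key} we have
$c(Y\setminus Y')\le\nu r$. So by Lemma~\ref{lem:net}, all of $Y$ is within $4r$
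of $Y'$ or of at most $\nu$ further points. The special anchors are these
points, the hubs, and one point of every other key element. Every point of $F$
is now within $O(r)$ of an anchor.

Only $O(\nu\xi/r)$ positions are at most $5\xi$ steps from an end of their walk.
Call any other position $p$ \emph{exposed} if it has a \emph{target} within
distance $2\xi$. A target is a hub, a position of another walk, or a position
more than $5\xi$ steps from $p$. The \emph{stretch} of $p$ is the subwalk of
$4\xi$ steps on either side of $p$. Greedily select an $\Omega(r/\xi)$ fraction
of the exposed positions with disjoint stretches, and fix a target for each. A
target lies in at most one stretch, and not in that of its own position. A
loopless digraph of outdegree at most one is $3$-colorable. So we can keep a
third of the selected positions, say $m$ of them, such that none of their
targets lies in any of their stretches.

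View the key elements and walks as an abstract graph, with all terminals
identified if $\Pi$ is unlinked. This graph is connected. For each kept position
in turn, add a shortest path to its target. This closes a cycle through one
entire half of its stretch, since nothing else is attached inside the stretch.
Delete that half. The graph stays connected and we save at least $2\xi$.
By~\eqref{eq:key}, $2\xi m\le\nu r$. So there are $O(\nu)$ exposed positions.

A remaining position that is not $\xi$-isolated is within $\xi$ of a special
anchor that is a point. Two such positions near the same point are within $2\xi$
of each other, hence at most $5\xi$ steps apart on one walk. So there are
$O(\xi/r)$ of them per special anchor.\qed
\end{proof}

\subsection{Patching}

\begin{lemma}\label{lem:patch}
For some partition of level $\rho$, every cell $C$ has a set $F_C$ of edges and
light stars of $F$, and a set $A_C$ of anchors, with the following properties.
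\begin{enumerate}
\item[(a)] Every light element lies in some $F_C$. A non-heavy star of $F$ with
center in $C$ lies in $F_C\cup A_C$.
\item[(b)] All points of $F_C$, and some point of each anchor in $A_C$, are
within $\rho$ of $C$. Every component of $F_C\cup A_C$ contains an anchor.
\item[(c)] Join two anchors if they lie in one component of some $F_C\cup A_C$.
Then every hub and every anchor in some $A_C$ is connected to a terminal, and
$u$ is connected to $v$ if $\Pi$ is linked.
\item[(d)] The sum $\sum_Cc(F_C)$ exceeds the weight of the light elements by at
most $O(T/q+\Lambda c(F)/M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t=1,2,4,\dots,r$, apply Lemma~\ref{lem:net} to an optimal $t$-skeleton.
This gives a net of at most $\tau_t/t$ points such that every point of $F$ is
within $5t$ of the net, of a terminal, or of a star of $F$ heavier than $t$.
Discard the net points farther than $5t$ from $F$. The \emph{relays} of rank $t$
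are the remaining net points and the elements of $F$ with weight in $(t/2,t]$.
There are $O(c(F)/t)$ of them. If $t\ge\rho/M$, there are only
$O(\mu_{t/2}/t)=O(T/t)$.

Give each relay of rank $t$ a \emph{parent} within distance $O(t)$. For $t<r$,
the net for $2t$ provides a relay of higher rank or a hub. For $t=r$ take an
anchor. Join each relay to its parent by a shortest path. Following parents
leads from every relay to an anchor. None of this depends on the partition.

Assign every light star to the cell of its center, and every edge of $F$ to the
cell of one of its ends. Start with $F_C$ being the elements assigned to $C$.
Whenever two light elements touch and are assigned to different cells $C$ and
$C'$, take the heavier one and follow its parents. Put all relays and paths on
the way into both $F_C$ and $F_{C'}$, and the final anchor into both $A_C$ and
$A_{C'}$. Also put into $A_C$ all hubs touching an element assigned to $C$, all
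pairs of hubs sharing a point in $C$, and all non-heavy stars that are hubs and
have their center in $C$.

Every touching pair in $F\cup Z$ is now joined inside one cell or through a
common anchor. This gives (a), (c) and the second part of (b). Ranks at least
double along the way. So a relay of rank $t$ is copied to $F_C$ only if both $C$
and another cell meet a ball of radius $O(t)$ around it. Since $q$ is large,
this gives the first part of (b) and shows that a relay is copied to $O(1)$
cells. Each copy costs $O(t)$ with its path. By Lemma~\ref{lem:cells}(c), the
average cost over the $M$ partitions is at most
\[
 \sum_{\rho/M\le t\le r}O\Bigl(\frac t\rho\Bigr)T+
 \sum_{t<\rho/M}O\Bigl(\frac1M\Bigr)c(F)
 =O\Bigl(\frac Tq+\frac{\Lambda c(F)}M\Bigr).
\]
Choose a partition that achieves this bound.\qed
\end{proof}

From now on, cells are those of this partition. A cell is \emph{used} if
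$A_C\ne\emptyset$. Let $R^-$ be the set of vertices of $R$ of weight at most
$\rho$.

If $\nu<1/2$, then $A_C\subseteq Z$. The unlinked pieces $(R^-\cap C,A_C,F_C)$
of the used cells already form the required split, and Section~\ref{ss:realize}
shows that it is realizable. Until then we assume $\nu\ge1/2$.

\subsection{Runs}

Let $K=10\beta$. We choose a partition of level $\sigma$ and call its cells
\emph{districts}. A position is \emph{good} if it is both $K\rho$-isolated and
$K\sigma$-isolated and the ball of radius $K\rho$ around it lies in one
district. There are $O(q^7\nu)$ positions, and $\rho/\sigma=q^{-3}$. By
Lemmas~\ref{lem:cells}(c) and~\ref{lem:walks}, we can choose the partition so
that only $O(q^4\nu)$ positions are not good. The first and last position of a
walk are among them.

Consider a maximal sequence of consecutive good positions. It lies in one
district. Each position has the halo of its cell, and consecutive halos
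intersect, so their homes are comparable. Hence a position $p$ whose halo has
the highest home satisfies that this home contains all the other homes. Declare
$p$ not good. What remains of the sequence before and after $p$ forms at most
two \emph{runs}. The \emph{ends} of such a run are $p$ and the first or,
respectively, last position of the sequence. Thus \emph{the halos at the two
ends of a run have comparable homes}. The number of positions that are not good
has at most doubled.

A position is \emph{deep} if all positions at most $5K\rho$ steps from it are
good. All other anchors are \emph{shallow}. There are $O(q^5\nu)$ shallow
anchors, so we can afford $O(\rho)$ for each.

A used cell $C$ is \emph{regular} if it is within distance $\rho$ of a deep
position $p$. Then $C$ lies in the district of $p$. All anchors within $\rho$ of
$C$ are within $K\rho$ of $p$, so by isolation they are positions of the run of
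$p$. We assign $C$ to that run. The other used cells are \emph{irregular}, and
all their anchors are shallow.

Each run with an assigned cell gives one subpiece. Take the union of the sets
$F_C\cup A_C$ over its cells. The deep positions of the run occur in no other
$A_C$. So by Lemma~\ref{lem:patch}(b,c) every component of the union contains a
shallow anchor. Such an anchor is within $O(\rho)$ of an end of the run.
\emph{Attach} each of them, by a shortest path, to the center of the halo at the
nearer end. The one or two centers reached are the terminals. The subpiece is
linked if there are two of them and they lie in the same component. Its size is
$O(\sigma)\le L/s$.

To define the regions, let $D$ be a district containing a run. By
$K\sigma$-isolation, $D$ contains $O(q^4)$ positions and meets $O(q^4)$ used
cells. Number all halos of level $\rho$. The product of the pairwise differences
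of the numbers of these used cells has $O(q^8\Lambda)$ prime factors. So the
numbers are distinct modulo some prime of size $s^{O(1)}$. The region of a run
consists of the vertices of $R^-\cap D$ whose cell has the same residue as one
of the cells of the run. It contains all vertices of $R^-$ in these cells and
avoids all other used cells, and different runs have disjoint regions. It arises
from $R^-$ by two constraints. Given $D$, it is described by $O(q^4\log s)$
bits.

\subsection{Irregular cells}\label{ss:walls}

Let $C$ be irregular. Form $F_C^+$ from $F_C$ by adding the non-heavy stars of
$A_C$ and attaching every anchor of $A_C$ that is not a heavy star to $z_C$ by a
shortest path. Such an anchor lies in $O(1)$ sets $A_C$, so this costs $O(\rho)$
per shallow anchor. The terminals are the heavy stars in $A_C$, and $z_C$ if
anything was attached to it.

The difficulty is that there may be many heavy stars. Each of them meets $H_C$.
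Call it \emph{foreign} to $C$ if, in the orientation of Lemma~\ref{lem:orient},
it points to $H_C$. The others are $O(1)$ in number. If $C$ has no foreign star,
it gives one unlinked subpiece with elements $F_C^+$ and region $R^-\cap C$.

Otherwise we divide $C$. Let the \emph{seeds} be the root of the hierarchy, the
homes of $H_C$ and of the foreign stars, and those of the nodes
$\Delta_0,\Delta_0'$ in~\eqref{eq:region} that contain a face of $H_C$. Close
the set of seeds under lowest common ancestors. Every seed contains a face of
$H_C$. \emph{Mark} the seeds and their children. For each marked node $\Delta_1$
that is not an inner seed, let $\Delta_2$ be the highest seed strictly below it,
or $\emptyset$ if there is none. The sets $\Gamma=\Delta_1\setminus\Delta_2$,
called \emph{parts}, partition the faces. If a part meets a marked node, then
that node contains its $\Delta_1$.

Each part $\Gamma$ that contains a face of $H_C$ gives an unlinked subpiece. Its
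node $\Delta_1$ lies strictly below the home of $H_C$.
\begin{itemize}
\item The region is $R^-\cap C\cap V(\Gamma)$. By the choice of the seeds,
$C\cap V(\Gamma)$ is contained in $V(\Delta_0\setminus\Delta_0')$ or disjoint
from it. So the region has the required form.
\item The terminals are $z_C$, the heavy stars of $A_C$ that are not foreign,
and the foreign stars with a face in $\Gamma$. The home of such a foreign star
lies strictly above $\Delta_1$, so its center is on $\partial\Delta_1$. By
Lemma~\ref{lem:line} there are $O(\beta)$ of them. This bounds the number of
terminals by an absolute constant, which we take as $K_0$.
\item The subpiece receives the stars of $F_C^+$ that have a face in $\Gamma$.
Each edge of $F_C^+$ goes to the part of one face containing that edge. The set
$F_C^+$ lies in a ball of radius $O(\rho)$ around $z_C$. Inside this ball,
$\partial\Gamma\subseteq\partial\Delta_1\cup\partial\Delta_2$ is covered by
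$O(1)$ vertical paths of length $O(\rho)$. We add these \emph{walls} and join
them to $z_C$.
\end{itemize}

Every element of the subpiece is connected to a terminal. Indeed, follow
touching elements of $F_C^+$ from it towards $z_C$ or a heavy star of $A_C$.
Suppose the next one is neither an element nor a terminal of the subpiece. Then
the common point has a face outside $\Gamma$. So the current element meets
$\partial\Gamma$ and touches a wall.

No element of $F$ is lost, since those in $F_C^+$ lie in $H_C$. A star is
duplicated only if its center is on the boundaries of the parts that receive it.
By Lemma~\ref{lem:line}, such stars weigh $O(\rho)$ per part, as do the walls.
There are $O(\nu)$ heavy stars in $F\cup Z$, each foreign to $O(1)$ cells. So
there are $O(\nu)$ parts over all cells, and they cost $O(\nu\rho)$.

\subsection{Connecting the subpieces}\label{ss:connect}

We buy the heavy stars of $F$ and some \emph{connectors}. A connector is a
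shortest path between the centers of two intersecting halos of level $\rho$, or
between $z_C$ and a heavy star or terminal of $\Pi$ in $A_C$. It has length
$O(\rho)$.

A shallow anchor in some $A_C$ that is not a heavy star has been attached to at
least one and at most $O(1)$ centers, all within distance $O(\rho)$. Join these
centers by $O(1)$ connectors, using the cells of every $\rho$th point on
shortest paths between them. If the anchor is a terminal of $\Pi$, join it to
one of them as well.

Next consider all connectors between $z_C$ and the heavy stars in $A_C$, for
irregular $C$. Keep a minimal subset that gives the same connectivity among the
heavy stars and the centers serving as terminals of subpieces. It is a forest
whose leaves are among these $O(q^5\nu)$ stars and centers. So it has
$O(q^5\nu)$ connectors.

Represent a heavy anchor by itself and any other shallow anchor by its attached
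centers. The representatives of two anchors of one irregular cell are joined by
connectors. Two shallow anchors in one component of the union formed for a run
are attached to the same terminal, or to the two terminals of a linked subpiece.
By Lemma~\ref{lem:patch}(c), connectors and linked subpieces therefore join
every terminal of a subpiece, every heavy star of $F$ and every connector to
$Z$. They also join $u$ to $v$ if $\Pi$ is linked. This proves (S2), and it uses
only connections through common terminals.

Properties (S1) and (S3) hold by construction. The overhead is that of
Lemma~\ref{lem:patch}(d) plus $O(q^5\nu\rho)=O(T/q)$. All terminal stars are
heavier than $\rho\ge L/s^3$.

\subsection{Realizing the split}\label{ss:realize}

The number of subpieces is unbounded. We combine them along the hierarchy and
show that all intermediate states have short codes. Each code starts with the
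code of the state of $\Pi$, the data $o,L,\rho$, the numbers of the two chosen
partitions, and a node $\Delta$.

\subsubsection{Names}
An \emph{object} is a halo of level $\rho$ or $\sigma$, or a heavy star (in $F$
or not), that meets $B(o,3L)$. We identify a center with its halo. Let
$\cB(\Delta)$ consist of the objects meeting $\partial\Delta$ and the objects to
which halos of level $\rho$ among them point. By Lemmas~\ref{lem:line},
\ref{lem:cells}(b) and~\ref{lem:hier},
\[
 |\cB(\Delta)|=O(L/\rho)=O(s^3).
\]
The \emph{seat} of a halo is its home. The seat of a star is the highest among
its home and the homes of the objects of level $\rho$ pointing to it. Then:
\begin{quote}
$(*)$ An object with a face in $\Delta$ and a seat strictly above $\Delta$
belongs to $\cB(\Delta)$.
\end{quote}
Indeed, if it does not meet $\partial\Delta$, then it is a star with all faces
in $\Delta$, and the halo that determines its seat meets $\partial\Delta$.

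An object belongs to $\cB(\Delta')$ for both children $\Delta'$ of its seat. So,
given $\Delta$, an object seated at $\Delta$ or above can be named by a depth
and an index, using $O(\log s)$ bits.

\subsubsection{Items}
The \emph{items} are the subpieces, the connectors and the bought stars. A
connector has a state with empty region and its two ends in one class. A bought
star $S_x$ has the region $R\cap\{x\}$ and is its own terminal. Both are solved
when the algorithm starts. We \emph{place} each item at a node:
\begin{itemize}
\item a bought star at its seat, and an undivided cell $C$ at the home of $H_C$;
\item a connector or a run at the lower of the seats of its two ends, which are
comparable (an end that is a terminal point of $\Pi$ is ignored);
\item a part $\Delta_1\setminus\Delta_2$ at $\Delta_2$, or at $\Delta_1$ if
$\Delta_2=\emptyset$.
\end{itemize}
Every terminal of an item belongs to $Z$ or is seated at or above the place of
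the item. The place of a part of $C$ lies below the home of $H_C$ and contains a
face of $H_C$.

We process the hierarchy bottom-up. At a node $\Delta$ we combine the results
for its children and add the items placed at $\Delta$ one at a time. The
terminals of the current state are $Z$ and those terminals of the items handled
so far in this subtree that are seated at $\Delta$ or above. Two of them are in
one class if the classes of these items join them. At the end we forget the
terminals outside $Z$ seated at $\Delta$, by a combination with the empty state.

A forgotten terminal occurs in no later item. So by Section~\ref{ss:connect}
every component keeps a terminal, and we obtain a solution of $\Pi$ at the root.
Each bought star is paid for once, when it is forgotten. It remains to code the
terminals and to define and code the regions.

\subsubsection{Terminals}
There are $O(s^3)$ objects seated at $\Delta$. We count the terminals outside
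$Z$ that are seated strictly above $\Delta$ and belong to an item placed in the
subtree of $\Delta$.

For a bought star, a connector or an undivided cell, some object with all faces
in $\Delta$ intersects all the terminals. So $(*)$ puts them into $\cB(\Delta)$.
The same holds for the parts of a cell $C$ if all faces of $H_C$ are in
$\Delta$.

For any other cell with a part placed in the subtree, $H_C$ and the objects it
points to are in $\cB(\Delta)$. Foreign terminals of parts with
$\Delta_1\subseteq\Delta$ are covered by $(*)$. At most one further part of $C$
is placed in the subtree, namely one with
$\emptyset\ne\Delta_2\subseteq\Delta\subsetneq\Delta_1$, and it has $O(1)$
terminals.

For a run, the halo of its district contains the halos at both ends. If one end
is seated in the subtree and the other above it, the halo of the district is in
$\cB(\Delta)$. A district has $O(q^4)$ runs.

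In total there are $O(q^4s^3)$ terminals. They and their partition take
$O(q^4s^3\log s)$ bits.

\subsubsection{Regions}
The \emph{default node} of $x\in R$ is the seat of $S_x$ if $S_x$ is heavy, and
otherwise the home of the halo of the cell of $x$. The \emph{owner} of $x$ is
the place of the item whose region contains $x$, or the default node if there is
no such item. Let $R_\Delta$ be the set of vertices whose owner is in the
subtree of $\Delta$. The result for $\Delta$ has the region $R_\Delta$. A state
during the processing of $\Delta$ has the union of the regions of the children
and of the items added at $\Delta$ so far.

Default nodes can be computed from the start of the code. Owners differ from
them only in the regions of runs and parts. If the halo of a district, or of a
divided cell, does not meet $\partial\Delta$, then $\Delta$ contains all or none
of its faces. In that case the owner and the default node of a vertex in one of
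its runs or parts are both in the subtree or both outside it. So we need
corrections only for the $O(s^3)$ halos in $\cB(\Delta)$.

For such a district we list the regions of its $O(q^4)$ runs and say which of
them are placed in the subtree. For such a divided cell $C$, consider the parts
with $\Delta_1\subseteq\Delta$ and the at most one further part identified
above. Their union is empty, or $\Delta$, or the node $\Delta_1$ of that further
part. So $R_\Delta\cap R^-\cap C$ is determined by the depth of an ancestor of
$\Delta$.

Finally, $O(q^4s^3)$ items with non-empty region are placed at $\Delta$ itself.
They are stars and cells seated at $\Delta$, at most two parts for each halo in
$\cB(\Delta)$, and runs in districts whose halo meets the boundary of a child of
$\Delta$. Each of their regions takes $O(q^4\log s)$ bits.

Altogether a code has $O(\Lambda+q^8s^3\log s)=O(\Lambda)$ bits. This proves
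Lemma~\ref{lem:decomp}.\qed

\subsection{Generalization to non-planar graph classes}

\begin{corollary}
Theorem~\ref{thm:main} holds for graphs of any fixed Euler genus $g$. The degree
of the polynomial depends on $g$ but not on $\eps$.
\end{corollary}
\begin{proof}
Planarity was used only in Lemmas~\ref{lem:cells}, \ref{lem:orient}
and~\ref{lem:hier}. The first two need only an excluded minor. For the third,
compute a cellular embedding~\cite{Mohar} and choose a dual spanning tree among
the non-tree edges. By Euler's formula at most $g$ edges are in neither tree. So
the boundary of a node is a sum of at most $g+4$ fundamental cycles.\qed
\end{proof}

\section{Conclusions and comments}

NW-$k$-MST on planar graphs has a deterministic efficient approximation scheme.
By our choice of parameters, even the ratio $1+O((\log\log n)^{-1/8})$ is
achieved in polynomial time.

The dependence on $1/\eps$ cannot be polynomial unless P${}={}$NP, because the
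problem is NP-hard with weights $0$ and $1$. To see this, take an instance of
planar connected vertex cover~\cite{GJ} with $n$ vertices of weight $1$ and $m$
edges. Subdivide each edge by a vertex of weight $0$ carrying $n$ leaves of
weight $0$, and set $k=(n+1)m$. A connected set of $k$ vertices must contain all
subdividing vertices, so the two optima agree for $m\ge2$.

Two questions are not settled here. Our dependence on $1/\eps$ is doubly
exponential, and a singly exponential one would be desirable. We also do not
obtain an efficient scheme for all graphs with an excluded minor. The only
missing ingredient is Lemma~\ref{lem:hier}, since a grid with an apex has no
balanced separator made of a few shortest paths.

\end{document}
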